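\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\def\<{\langle}
\def\>{\rangle}
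\def\proof{\noindent{\it Proof: }}
\def\qed{\hspace*{\fill}$\square$\par\vspace{1ex}}

\begin{document}
\title{Curvature-invariant submanifolds of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A submanifold of a Riemannian symmetric space is curvature invariant if each of its tangent spaces is tangent to a totally geodesic submanifold. We classify such submanifolds whenever these totally geodesic submanifolds have no factor that is Euclidean or a real or complex space form. They are open parts of orbits of explicit groups, each is determined by its tangent space and mean curvature vector at one point, and the minimal ones are totally geodesic. None of the excluded factors can be admitted, but in their presence the submanifold is still invariant under a group that is transitive along all the other factors. The results are local, and nothing is assumed about the codimension or the normal spaces. The main tool is a vanishing lemma for representations of semisimple Lie algebras.
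\end{abstract}

\section{Introduction}

An isometric immersion $f\colon M\to N$ is \emph{curvature invariant} if the curvature tensor $\bar R$ of $N$ satisfies $\bar R(X,Y)Z\in f_*TM$ for all $X,Y,Z\in f_*TM$. By the Codazzi equation, this means that the covariant derivative $\nabla\alpha$ of the second fundamental form is totally symmetric, as it is for every submanifold of a space form. When $N$ is a symmetric space, it also means that each tangent space of $M$ is a Lie triple system, hence is tangent to a totally geodesic submanifold. It is natural to ask how far $M$ can then be from being totally geodesic.

Parallel submanifolds, those with $\nabla\alpha=0$, belong to this class. They were classified in space forms by Ferus \cite{fe}, Backes--Reckziegel \cite{br} and Takeuchi \cite{ta}, and in products of two space forms by Mendon\c{c}a and Tojeiro \cite{mt}, whose proof starts by analysing curvature invariance. In higher rank, Jentsch \cite{je2} treated the real Grassmannians of $2$-planes. He also proved in \cite{je1} that a complete irreducible parallel submanifold of dimension at least three in a space of compact or noncompact type is extrinsically homogeneous, unless it lies in a flat.

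Without the assumption $\nabla\alpha=0$, the question has been studied as a problem on Grassmann geometries in the sense of \cite{hl}, under the hypothesis that the \emph{normal} spaces are curvature invariant as well. For irreducible $N$ of compact type, Naitoh \cite{na} showed by a case-by-case analysis that such submanifolds are totally geodesic outside five families. Four of these live in spaces of rank one, and the fifth is attached to symmetric $R$-spaces. The noncompact case was completed by Berndt, Eschenburg, Naitoh and Tsukada \cite{bent}; see also Chapter 9 of \cite{bco}. The hypothesis on the normal spaces restricts these results to the tangent spaces of reflective submanifolds. For compact complex submanifolds of Hermitian locally symmetric spaces there are related characterizations by tangent spaces in \cite{mok} and \cite{em}. We know of no result that covers arbitrary Lie triple systems.

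In this paper we make no hypothesis on the normal spaces. Let $N$ be any simply connected Riemannian symmetric space, and let $G$ be its group of transvections, with Lie algebra $\fg$. For $q\in N$ we identify $T_qN$ with the space $\fp_q\subset\fg$ of infinitesimal transvections at $q$. All manifolds are connected, and we omit $f_*$ from the notation.

A Lie triple system $W\subset T_qN$ splits according to the de Rham decomposition of the totally geodesic submanifold tangent to it. We call a factor \emph{flexible} if it is Euclidean, or has constant sectional curvature, or has constant holomorphic sectional curvature. The other irreducible factors are called \emph{rigid}. They are those of rank at least two, the quaternionic projective and hyperbolic spaces of real dimension at least eight, and the two Cayley planes. If $f$ is curvature invariant, the factors of the tangent spaces form parallel distributions on $M$ (Lemma \ref{le:parallel}). The sum $D$ of the rigid ones will be called the \emph{rigid distribution} of $f$. Our main result is the following.

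\begin{theorem}\label{thm:main} Let $f\colon M\to N$ be a curvature-invariant isometric immersion with rigid distribution $D$. Then there is a normal vector field $\zeta$ such that
\begin{equation}\label{eq:alpha}
\alpha(X,Y)=\bar R(\zeta,X)Y\quad\mbox{for all }X\in D,\ Y\in TM,
\end{equation}
and the following hold:
\begin{itemize}
\item[$(i)$] The subspace
$$\fs=[D_p,D_p]\oplus\{X+[X,\zeta(p)]\,:\,X\in D_p\}$$
is a subalgebra of $\fg$ that does not depend on $p\in M$.
\item[$(ii)$] The Killing fields in $\fs$ are tangent to $M$ and span $D$. In particular, $f$ maps the leaves of $D$ onto open parts of orbits of the connected subgroup of $G$ with Lie algebra $\fs$.
\item[$(iii)$] On each rigid factor $D_i$, the curvature tensor of $M$ is $(1+c_i)\bar R$, where $c_i=\<\bar R(X,\zeta)\zeta,X\>$ for any unit vector $X\in D_i$, and $c_i$ is constant.
\end{itemize}
\end{theorem}

In the unit sphere, equation (\ref{eq:alpha}) would read $\alpha(X,Y)=\<X,Y\>\zeta$. So the theorem says that along its rigid factors the submanifold is automatically umbilical, in a sense adapted to the ambient curvature.

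When there are no flexible factors we obtain a classification. Fix $o\in N$ and a Lie triple system $W\subset\fp_o$. We say that $\zeta\in\fp_o$ is \emph{admissible} if it is orthogonal to the centralizer of $W$ in $\fp_o$ and
\begin{equation}\label{eq:adm}
[[x,y],\zeta]=0,\qquad [[x,\zeta],[y,\zeta]]\in[W,W]\qquad\mbox{for all }x,y\in W.
\end{equation}
Then $\fs_\zeta=[W,W]\oplus\{x+[x,\zeta]:x\in W\}$ is a subalgebra of $\fg$. We write $S_\zeta$ for the corresponding connected subgroup and $M_\zeta$ for its orbit through $o$. Thus $M_0$ is the totally geodesic submanifold tangent to $W$. Subalgebras of this form appear in \cite{bent}, in the construction of the symmetric submanifolds attached to $R$-spaces.

\begin{theorem}\label{thm:class} Let $W\subset T_oN$ be a Lie triple system all of whose factors are rigid. Then:
\begin{itemize}
\item[$(i)$] For each admissible $\zeta$, the orbit $M_\zeta$ is curvature invariant and tangent to $W$. Its mean curvature vector at $o$ determines $\zeta$.
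\item[$(ii)$] Every curvature-invariant isometric immersion $f\colon M\to N$ with $f(p)=o$ and $T_pM=W$ at some point $p$ is a local isometry into $M_\zeta$ for exactly one admissible $\zeta$. It is a covering of $M_\zeta$ if $M$ is complete.
\item[$(iii)$] If $1+c_i>0$ for every factor, as is always the case when $N$ has compact type, then $S_\zeta$ is conjugate to $S_0$. Hence $M_\zeta$ lies at constant distance from a totally geodesic submanifold congruent to $M_0$.
\end{itemize}
\end{theorem}

The orbits $M_\zeta$ need not be parallel. For each rigid factor of compact type we give an example with $\nabla\alpha\neq0$ (Example \ref{ex:nonpar}).

\begin{corollary}\label{cor:tg} Let $f\colon M\to N$ be curvature invariant, and assume that $T_pM$ has only rigid factors at some point $p$. Then $f$ is totally geodesic in each of the following cases:
\begin{itemize}
\item[$(i)$] the mean curvature vector vanishes at $p$;
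\item[$(ii)$] the curvature tensor of $M$ at $p$ is the restriction of $\bar R$;
\item[$(iii)$] no nonzero normal vector at $p$ is annihilated by all $\bar R(X,Y)$, $X,Y\in T_pM$.
\end{itemize}
If the normal space at $p$ is curvature invariant, then $f(M)$ is an open part of an extrinsically symmetric submanifold.
\end{corollary}

The last assertion gives, for rigid factors, a proof without case analysis of the symmetry statement in \cite{na} and \cite{bent}. The next consequence allows flexible factors. It may be compared with Tsukada's results \cite{ts} on parallel K\"ahler submanifolds.

\begin{corollary}\label{cor:kaehler} Let $f\colon M\to N$ be a curvature-invariant holomorphic isometric immersion into a Hermitian symmetric space. Then locally $M=\Sigma\times M'$ and $f=j\circ(\mathrm{id}\times f')$, where $j\colon\Sigma\times N'\to N$ is totally geodesic and $f'\colon M'\to N'$ is curvature invariant with only flexible factors.
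\end{corollary}

No flexible factor can be admitted in these results. Every submanifold of a real space form is curvature invariant, and so is every complex submanifold of a complex space form. We do not classify the immersions with only flexible factors in a general symmetric space; they include all curves and the curved flats of \cite{fp}. In products of real space forms they are described in Proposition \ref{prop:products}. We also do not list the pairs $(W,\zeta)$, since this would include listing all totally geodesic submanifolds.

The proofs rest on Lemma \ref{le:key}, which solves the equation $x\kappa(y)=y\kappa(x)$ in an arbitrary representation. That lemma is modelled on Raghunathan's vanishing theorem \cite{ra} for the first cohomology of cocompact lattices, which has the same exceptions. We need to determine all closed cochains, not only the harmonic ones, and we do so directly. The method is to project onto the highest restricted weight space, as in the proof of the Cartan--Helgason theorem \cite{he2}.

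\section{Preliminaries}

We refer to \cite{he1} for the structure of symmetric spaces. Fix $o\in N$, let $K\subset G$ be its isotropy group, and let $\fg=\fk\oplus\fp$ be the decomposition at $o$, with involution $\vartheta$. Then
$$\bar R(x,y)z=-[[x,y],z]\quad\mbox{for }x,y,z\in\fp.$$
The algebra $\fg$ is the sum of an abelian ideal contained in $\fp$ and two semisimple ideals $\fg_+$ and $\fg_-$, which correspond to the factors of $N$ of compact and noncompact type. The metric of $\fp$ extends to an invariant symmetric bilinear form $B$ on $\fg$ with $B(\fk,\fp)=0$. This form is positive definite on $\fk\cap\fg_+$ and negative definite on $\fk\cap\fg_-$, and
\begin{equation}\label{eq:sec}
\<\bar R(x,y)y,x\>=B([x,y],[x,y]).
\end{equation}

\begin{lemma}\label{le:factor} Let $W_1$ be a nonflat irreducible factor of a Lie triple system $W\subset\fp$, and set $\fk_1=[W_1,W_1]$. Then $W_1$ lies in $\fg_+$ or in $\fg_-$, the algebra $\fk_1$ acts faithfully on $W_1$, and $W_1$ commutes with its orthogonal complement in $W$.
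\end{lemma}
\proof Since $W_1=[\fk_1,W_1]$, it has no component in the abelian ideal. Its projections into $\fg_\pm$ are homomorphisms of triple systems, so each is zero or injective. The operators $\ad_x^2$ have eigenvalues of opposite signs on $\fg_+\cap\fp$ and $\fg_-\cap\fp$, and they do not all vanish on $W_1$. Hence only one projection is nonzero.

It follows that $B$ is definite on $[W_1,\fp]$. An element of $\fk_1$ that commutes with $W_1$ is orthogonal to $\fk_1$, and so it vanishes. The last assertion follows from (\ref{eq:sec}).\qed

Thus $\fg_1=\fk_1\oplus W_1$ is the semisimple Lie algebra of transvections of that factor.

\begin{lemma}\label{le:parallel} If $f\colon M\to N$ is curvature invariant, then the restriction of $\bar R$ to $TM$ is a parallel tensor on $M$. Locally, the factors of the Lie triple systems $T_pM$ therefore form parallel distributions, and their isomorphism types are constant.
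\end{lemma}
\proof Since $\bar R$ is parallel on $N$, the covariant derivative of $\<\bar R(\cdot,\cdot)\cdot,\cdot\>|_{TM}$ is a sum of four terms. In each of them one argument is a value of $\alpha$ and the other three are tangent, so each vanishes. The decomposition into factors is unique up to order, and hence is preserved by parallel transport.\qed

We use two standard facts about a semisimple Lie algebra $\fh$. The first is Whitehead's lemma: $H^1(\fh,V)=0$ for every finite-dimensional module $V$. The second is its consequence that homomorphisms $\fh\to\fg$ are locally rigid \cite{nr}: any homomorphism close to a given one is conjugate to it under $G$.

Suppose that $\fh$ is a $\vartheta$-stable subalgebra. Then homomorphisms close to the inclusion that commute with $\vartheta$ are conjugate to it under $K$. Indeed, the implicit function argument of \cite{nr} applies within the space of linear maps that commute with $\vartheta$, because a coboundary in that space comes from an element of $\fk$.

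\begin{lemma}\label{le:frame} Let $f$ be curvature invariant, let $f(p_0)=o$, and let $D_1$ be a sum of nonflat factors of $TM$ near $p_0$. Set $W_1=D_1(p_0)$. Then there is a smooth map $g$ into $G$, defined near $p_0$, such that $g(p_0)=e$, $f=g\cdot o$ and $D_1=g_*W_1$.
\end{lemma}
\proof Take any local lift $g_0$ of $f$ with $g_0(p_0)=e$. Compose parallel transport in $M$ along the geodesic from $p_0$ to $p$ with $g_0(p)_*^{-1}$. By Lemma \ref{le:parallel}, this gives a smooth family of embeddings of triple systems $W_1\to\fp$. By Lemma \ref{le:factor}, they extend to homomorphisms $[W_1,W_1]\oplus W_1\to\fg$ that commute with $\vartheta$. These lie in the compact $K$-orbit of the inclusion, so they are restrictions of $\Ad k(p)$ for a smooth local map $k$ into $K$ with $k(p_0)=e$. Take $g=g_0k$.\qed

\section{An algebraic lemma}

In this section $\fh=\fl\oplus W$ is the Lie algebra of transvections of an irreducible symmetric space of compact or noncompact type, with involution $\vartheta$.

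\begin{lemma}\label{le:key} Assume that the space has neither constant sectional curvature nor constant holomorphic sectional curvature. Let $V$ be a finite-dimensional $\fh$-module without nonzero fixed vectors, and let $\kappa\colon W\to V$ be a linear map such that
\begin{equation}\label{eq:closed}
x\kappa(y)=y\kappa(x)\quad\mbox{for all }x,y\in W.
\end{equation}
Then $\kappa$ is $\fl$-equivariant. Moreover, there is a unique $u\in V$ such that $\fl u=0$ and $\kappa(x)=xu$ for all $x\in W$.
\end{lemma}
\proof Suppose that $\kappa$ is equivariant. Extended by zero on $\fl$, it is then a $1$-cocycle of $\fh$, and Whitehead's lemma provides $u$. The vector $u$ is unique because $W$ generates $\fh$.

It remains to prove equivariance. This assertion depends only on the complexifications. So we may assume that $\fh$ has noncompact type, and hence is simple, and that $V$ is complex, irreducible and nontrivial. The space $\cP$ of solutions of (\ref{eq:closed}) is an $\fl$-module under
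$$(k\cdot\kappa)(x)=k\kappa(x)-\kappa([k,x]).$$
We must show that $\fl\cdot\cP=0$.

Let $\fa\subset W$ be a maximal abelian subspace, and choose a system of positive restricted roots. For a positive root $\beta$ and a vector $E$ in the root space $\fh_\beta$, set
$$x_E=E-\vartheta E,\qquad k_E=E+\vartheta E.$$
These vectors fill out subspaces $W_\beta$ and $\fl_\beta$, and
$$W=\fa\oplus\sum_{\beta>0}W_\beta,\qquad \fl=\fl_0\oplus\sum_{\beta>0}\fl_\beta,$$
where $\fl_0$ is the centralizer of $\fa$ in $\fl$. For $H\in\fa$ we have $[H,k_E]=\beta(H)x_E$.

Let $\lambda$ be the highest restricted weight of $V$. It is dominant and nonzero. Let $\pr$ be the projection onto its weight space $V_\lambda$ along the other weight spaces. Since $\lambda+\beta$ is not a weight, $\pr\circ\,\vartheta E=0$, and so $\pr\circ\, k_E=\pr\circ\, x_E$. Therefore
\begin{equation}\label{eq:star}
\pr\,(k_E\cdot\kappa)(y)=\pr\,(x_E\kappa(y))-\pr\kappa([k_E,y])
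\end{equation}
for all $\kappa\in\cP$ and $y\in W$.

For $H,H'\in\fa$, equation (\ref{eq:closed}) gives $\lambda(H)\pr\kappa(H')=\lambda(H')\pr\kappa(H)$. Hence there is a linear map $\ell\colon\cP\to V_\lambda$ such that
$$\pr\kappa(H)=\lambda(H)\ell(\kappa).$$
Now put $y=H$ in (\ref{eq:star}) and use $x_E\kappa(H)=H\kappa(x_E)$. We obtain
\begin{equation}\label{eq:one}
\lambda(H)\,\ell(k_E\cdot\kappa)=(\lambda+\beta)(H)\,\pr\kappa(x_E)\quad\mbox{for all }H\in\fa.
\end{equation}
The set
$$\cA=\{k\in\fl\,:\,\ell(k\cdot\kappa)=0\mbox{ for all }\kappa\in\cP\}$$
is a subalgebra of $\fl$. We will show that $\cA=\fl$.\vspace{1ex}

\noindent{\bf Claim 1:} If $\fb\subset\fa$ is a nonzero subspace, then the spaces $\fl_\beta$ with $\beta|_\fb\neq0$ generate $\fl$.\vspace{1ex}

Their sum is the orthogonal complement of the centralizer $\fc$ of $\fb$ in $\fl$, so it is normalized by $\fc$. It therefore generates an ideal of $\fl$, and the complementary ideal lies in $\fc$. The vectors of $W$ fixed by this complementary ideal form an $\fl$-submodule that contains $\fb$, hence they fill $W$. Since $\fl$ acts faithfully on $W$, the complementary ideal is zero.\vspace{1ex}

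\noindent{\bf Claim 2:} If the rank is at least two, then $\cA=\fl$.\vspace{1ex}

If $\beta$ is not proportional to $\lambda$, then $\lambda$ and $\lambda+\beta$ are linearly independent, and (\ref{eq:one}) gives $\fl_\beta\subset\cA$. Now apply Claim 1 with $\fb=\ker\lambda$.\vspace{1ex}

\noindent{\bf Claim 3:} If the rank is one, then $\cA=\fl$.\vspace{1ex}

By the assumption, the positive roots are $\beta$ and $2\beta$, and $d=\dim\fh_{2\beta}$ is $3$ or $7$. We need three facts:
\begin{equation}\label{eq:facts}
[\fh_\beta,\fh_\beta]=\fh_{2\beta},\qquad
[\fl_\beta,\fl_{2\beta}]=\fl_\beta,\qquad
[[\fl_{2\beta},\fl_{2\beta}],\fl_{2\beta}]=\fl_{2\beta}.
\end{equation}
The first is standard. The second holds because $\ad E'\colon\fh_{-\beta}\to\fh_\beta$ is bijective for $0\neq E'\in\fh_{2\beta}$, by the representation theory of $\mathfrak{sl}_2$. For the third, note that $\fa\oplus W_{2\beta}$ is tangent to a real hyperbolic space of dimension $d+1$. Hence $\fl_{2\beta}$ is the standard complement of $\mathfrak{so}(d)$ in $\mathfrak{so}(d+1)$, and $d\geq2$.

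Write $\lambda=t\beta$ with $t>0$. For $E\in\fh_{j\beta}$, equation (\ref{eq:one}) reads
\begin{equation}\label{eq:oneb}
\pr\kappa(x_E)=\frac{t}{t+j}\,\ell(k_E\cdot\kappa).
\end{equation}
Take also $E'\in\fh_{j'\beta}$, and set $E''=[E,E']$, which is zero unless $j=j'=1$. Denote the associated vectors by $x,k$, by $x',k'$ and by $x'',k''$. Expanding the brackets gives $[k,x']-[k',x]=2x''$. So (\ref{eq:star}) and (\ref{eq:closed}) yield
$$\pr\,(k\cdot\kappa)(x')-\pr\,(k'\cdot\kappa)(x)=-2\pr\kappa(x'').$$
Applying (\ref{eq:oneb}) to each of the three terms, we get
\begin{equation}\label{eq:two}
\frac{\ell(k\cdot k'\cdot\kappa)}{t+j}-\frac{\ell(k'\cdot k\cdot\kappa)}{t+j'}=\frac{2\,\ell(k''\cdot\kappa)}{t+2}.
\end{equation}

For $j=j'=2$, this shows that $[\fl_{2\beta},\fl_{2\beta}]\subset\cA$.

For $j=j'=1$, we have $[k,k']=k''+m$ with $m=[E,\vartheta E']+[\vartheta E,E']\in\fl_0$. Since $m$ commutes with $\fa$ and with $\pr$, we have $\ell(m\cdot\kappa)=m\ell(\kappa)$. Then (\ref{eq:two}) becomes
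$$t\,\ell(k''\cdot\kappa)=(t+2)\,m\ell(\kappa).$$
By the first fact in (\ref{eq:facts}), it follows that $\ell(\kappa)=0$ implies $\ell(k''\cdot\kappa)=0$ for every $k''\in\fl_{2\beta}$. So if $a\in\cA$, then both $\ell(k''\cdot a\cdot\kappa)$ and $\ell(a\cdot k''\cdot\kappa)$ vanish. Thus $[\cA,\fl_{2\beta}]\subset\cA$, and the third fact in (\ref{eq:facts}) gives $\fl_{2\beta}\subset\cA$.

For $j=1$ and $j'=2$, the second term of (\ref{eq:two}) is now zero, and hence so is the first. Thus $[\fl_\beta,\fl_{2\beta}]\subset\cA$, that is, $\fl_\beta\subset\cA$. Claim 3 follows from Claim 1 with $\fb=\fa$.\vspace{1ex}

We can now finish the proof. Since $\cA=\fl$ and $\lambda+\beta\neq0$, equation (\ref{eq:one}) shows that $\pr\circ\,\kappa$ vanishes on every $W_\beta$, for all $\kappa\in\cP$. If $\kappa\in\fl\cdot\cP$, it also vanishes on $\fa$, because $\ell(\kappa)=0$. So the span $V'$ of the values of the elements of $\fl\cdot\cP$ lies in $\ker\pr$. This span is $\fl$-invariant.

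Let $\fn^-$ be the sum of the negative root spaces. Then $\fh=\fn^-\oplus\fa\oplus\fl$, and $\ker\pr$ is invariant under $\fn^-\oplus\fa$. By the Poincar\'e--Birkhoff--Witt theorem, the $\fh$-module generated by $V'$ lies in $\ker\pr$. Since $V$ is irreducible, $V'=0$.\qed

\section{A single rigid factor}

We now apply Lemma \ref{le:key} to the structure equations of an adapted frame. The next result is Theorem \ref{thm:main} for one factor at a time.

\begin{proposition}\label{prop:one} Let $f\colon M\to N$ be curvature invariant, and let $D_1$ be a rigid factor of $TM$ near $p_0$. Then, near $p_0$, there are a normal vector field $\zeta_1$ and a constant $c_1$ such that:
\begin{itemize}
\item[$(i)$] $\alpha(X,Y)=[[X,\zeta_1],Y]$ for $X\in D_1$ and $Y\in TM$, and $\zeta_1$ commutes with $[TM,TM]$;
\item[$(ii)$] $[[X,\zeta_1],[Y,\zeta_1]]=c_1[X,Y]$ for $X,Y\in D_1$, where $c_1=\<\bar R(X,\zeta_1)\zeta_1,X\>$ for unit $X\in D_1$, and the curvature tensor of $M$ on $D_1$ is $(1+c_1)\bar R$;
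\item[$(iii)$] $\fs_1=[D_1,D_1]\oplus\{X+[X,\zeta_1]:X\in D_1\}$ is a constant subalgebra of $\fg$.
\end{itemize}
\end{proposition}
\proof Set $o=f(p_0)$, take $g$ and $W_1$ as in Lemma \ref{le:frame}, and let $\fg_1=\fk_1\oplus W_1$. Let $\fz$ be the centralizer of $\fg_1$ in $\fg$. The subalgebra $\fg_1\oplus\fz$ is $\vartheta$-stable and is the sum of its intersections with the three ideals of $\fg$. Hence $B$ is nondegenerate on it, and
$$\fg=\fg_1\oplus\fz\oplus\fm,$$
where the orthogonal complement $\fm$ is $\vartheta$-stable and invariant under $\fg_1\oplus\fz$. No nonzero vector of $\fm$ commutes with $W_1$.

Decompose the Maurer--Cartan form as
$$g^{-1}dg=\tau+\eta+\kappa,$$
with values in $\fp$, in $\fk_1\oplus(\fz\cap\fk)$ and in $\fm\cap\fk$, respectively. The form $\tau$ represents $f_*$. It maps $D_1$ onto $W_1$, and by Lemma \ref{le:factor} it maps $D_2=D_1^\perp$ into $\fz$. At a given point we use $\tau$ to identify $D_1$ with $W_1$. The Maurer--Cartan equation has the components
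\begin{align}
&[\kappa X,\tau Y]=[\kappa Y,\tau X],\label{eq:mca}\\
&d\tau(X,Y)+[\eta X,\tau Y]-[\eta Y,\tau X]=0,\label{eq:mcb}\\
&d\kappa(X,Y)+[\eta X,\kappa Y]-[\eta Y,\kappa X]+[\kappa X,\kappa Y]_\fm=0\label{eq:mcc}
\end{align}
in $\fm\cap\fp$, in $(\fg_1\oplus\fz)\cap\fp$ and in $\fm\cap\fk$, respectively.\vspace{1ex}

\noindent{\bf Claim 1:} There is a smooth map $\zeta$ into $\fm\cap\fp$ such that $[\fk_1,\zeta]=0$ and $\kappa=[\tau,\zeta]$.\vspace{1ex}

By (\ref{eq:mca}), the restriction of $\kappa$ to $D_1$ satisfies (\ref{eq:closed}) in the module $\fm$. Lemma \ref{le:key} gives a unique $\zeta\in\fm$ with $[\fk_1,\zeta]=0$ and $\kappa x=[x,\zeta]$ for $x\in W_1$. By uniqueness, $\zeta$ is smooth and lies in $\fp$. Now let $Y\in D_2$ and $y=\tau Y$. Since $[x,y]=0$, equation (\ref{eq:mca}) gives
$$[\kappa Y,x]=[[x,\zeta],y]=[[y,\zeta],x]\quad\mbox{for all }x\in W_1.$$
So $\kappa Y-[y,\zeta]$ is an element of $\fm$ that commutes with $W_1$, and hence it vanishes. This proves Claim 1.\vspace{1ex}

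Set $\zeta_1=g_*\zeta$. The connection of $N$ along $f$ is given by
$$\bar\nabla(g_*w)=g_*(dw+[\eta+\kappa,w]),$$
and $\fm\cap\fp$ is orthogonal to $\tau(TM)$. Therefore $\alpha(Y,x)=[\kappa Y,x]=[\kappa x,\tau Y]$ for $x\in W_1$ and $Y\in TM$. Moreover, (\ref{eq:mca}) now says that $[[\tau X,\tau Y],\zeta]=0$ for all $X,Y\in TM$. This proves $(i)$.

Write $D_X\zeta=d\zeta(X)+[\eta X,\zeta]$. This vector lies in $\fm$ and commutes with $\fk_1$. Substituting $\kappa=[\tau,\zeta]$ into (\ref{eq:mcc}) and using (\ref{eq:mcb}), we obtain
\begin{equation}\label{eq:cod}
[\tau Y,D_X\zeta]-[\tau X,D_Y\zeta]+[\kappa X,\kappa Y]_\fm=0.
\end{equation}
Applying $\ad_\zeta^2$ to $[\tau X,\tau Y]$, which commutes with $\zeta$, we also obtain
\begin{equation}\label{eq:leib}
2[\kappa X,\kappa Y]=-[\ad_\zeta^2\tau X,\tau Y]-[\tau X,\ad_\zeta^2\tau Y].
\end{equation}

The map $\ad_\zeta^2$ is symmetric on $\fp$ and commutes with $\fk_1$. The algebra $\fk_1$ acts irreducibly and nontrivially on $W_1$, and trivially on $\fz$. It follows that
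\begin{equation}\label{eq:schur}
\ad_\zeta^2x\in-c_1x+\fm\quad\mbox{for }x\in W_1,\qquad \ad_\zeta^2y\in\fz\oplus\fm\quad\mbox{for }y\in\fz\cap\fp,
\end{equation}
where $c_1|x|^2=B(\kappa x,\kappa x)=\<\bar R(x,\zeta)\zeta,x\>$.\vspace{1ex}

\noindent{\bf Claim 2:} For $x,y\in W_1$ we have $D_x\zeta=0$ and $[\kappa x,\kappa y]=c_1[x,y]$.\vspace{1ex}

Put $Lx=D_x\zeta$, and regard (\ref{eq:cod}) as an identity in $\Lambda^2W_1^*\otimes\fm$. Its last term is $\fk_1$-invariant, because $\zeta$ is. Let $k\in\fk_1$ act on this identity. Since the values of $L$ commute with $k$, we find that $L\circ\ad_k$ satisfies (\ref{eq:closed}). By Lemma \ref{le:key} it is equivariant. Its values commute with $\fk_1$, so it vanishes on $[\fk_1,W_1]=W_1$. As $k$ is arbitrary, $L=0$.

Then (\ref{eq:cod}) gives $[\kappa x,\kappa y]_\fm=0$. By (\ref{eq:leib}) and (\ref{eq:schur}), the component of $[\kappa x,\kappa y]$ in $\fg_1\oplus\fz$ is $c_1[x,y]$.\vspace{1ex}

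\noindent{\bf Claim 3:} For $x\in W_1$ and $Y\in D_2$ we have $[x,D_Y\zeta]=[\kappa x,\kappa Y]$.\vspace{1ex}

By (\ref{eq:leib}) and (\ref{eq:schur}), the bracket $[\kappa x,\kappa Y]$ lies in $\fm$. So the claim follows from (\ref{eq:cod}) and Claim 2.\vspace{1ex}

Let $e_1,\dots,e_n$ be an orthonormal basis of $W_1$. Then $nc_1=\sum_jB([e_j,\zeta],[e_j,\zeta])$, and this quadratic form in $\zeta$ is invariant under the values of $\eta$. Hence
$$n\,dc_1(X)=2\sum_jB([e_j,D_X\zeta],\kappa e_j).$$
This is zero for $X\in D_1$ by Claim 2, and for $X\in D_2$ by Claim 3 and the invariance of $B$. So $c_1$ is constant.

The Levi-Civita connection of $M$ on $D_1$ is given by $\eta$. By the remaining component of the Maurer--Cartan equation, its curvature on $x,y\in W_1$ is
$$-[x,y]-[\kappa x,\kappa y]=-(1+c_1)[x,y].$$
This proves $(ii)$.

For $z\in W_1$ write $\hat z=z+[z,\zeta]$. By Claim 2 and (\ref{eq:mca}),
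$$[\hat x,\hat z]=(1+c_1)[x,z],\qquad [k,\hat z]=\widehat{[k,z]}\quad\mbox{for }k\in\fk_1.$$
So $\tilde\fs=\fk_1\oplus\{\hat z:z\in W_1\}$ is a subalgebra at each point, and $\fs_1=\Ad(g)\tilde\fs$. To prove that $\fs_1$ is constant, it suffices to check that the derivatives of its spanning sections $\Ad(g)k$ and $\Ad(g)\hat z$, for constant $k\in\fk_1$ and $z\in W_1$, lie in $\fs_1$. After applying $\Ad(g)^{-1}$, their derivatives in a direction $X$ are
$$[\eta X,k]+[\tau X+\kappa X,k]\quad\mbox{and}\quad\widehat{[\eta X,z]}+[\tau X+\kappa X,\hat z]+[z,D_X\zeta].$$
The first terms lie in $\tilde\fs$. If $X\in D_1$, then $\tau X+\kappa X\in\tilde\fs$ and $D_X\zeta=0$, so the other terms lie in $\tilde\fs$ as well. If $X\in D_2$, then $\tau X+\kappa X$ commutes with $\fk_1$. In that case (\ref{eq:mca}) and Claim 3 also give
$$[\tau X+\kappa X,\hat z]+[z,D_X\zeta]=[\kappa X,\kappa z]+[\kappa z,\kappa X]=0.$$
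This proves $(iii)$.\qed

\section{Curvature-invariant submanifolds}

It remains to put the factors together. We begin with the fact that lets us recover $\zeta$ from the mean curvature.

\begin{lemma}\label{le:mean} Let $W\subset\fp$ be a Lie triple system without Euclidean factor, and let $e_1,\dots,e_n$ be an orthonormal basis of $W$. Then the kernel of the linear map $\zeta\mapsto\sum_j\bar R(\zeta,e_j)e_j$ on $\fp$ is the centralizer of $W$.
\end{lemma}
\proof The sum does not depend on the basis, so by Lemma \ref{le:factor} we may take each $e_j$ in $\fg_+$ or in $\fg_-$. If the sum vanishes, take its inner product with the component of $\zeta$ in $\fg_\pm$. By (\ref{eq:sec}) we obtain
$$\sum_{e_j\in\fg_\pm}B([e_j,\zeta],[e_j,\zeta])=0.$$
The terms of each of these two sums have the same sign, so $[e_j,\zeta]=0$ for all $j$. The converse is clear.\qed

\subsection{Proof of Theorem \ref{thm:main}}

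Fix $p\in M$ and set $o=f(p)$. Let $D_1,\dots,D_r$ be the rigid factors near $p$, and take $\zeta_i$, $c_i$ and $\fs_i$ from Proposition \ref{prop:one}. Write $W=D_p$ and $W_i=D_i(p)$. Define $\kappa\colon W\to\fk$ by $\kappa x=[x,\zeta_i]$ for $x\in W_i$.

By part $(i)$ of Proposition \ref{prop:one}, the map $\kappa$ is $[W,W]$-equivariant, and $\alpha(x,Y)=[\kappa x,Y]$ for $x\in W$ and $Y\in T_pM$. In particular $[\kappa x,y]=[\kappa y,x]$ on $W$. Extended by zero on $[W,W]$, the map $\kappa$ is therefore a $1$-cocycle of the semisimple algebra $[W,W]\oplus W$ with values in $\fg$. By Whitehead's lemma there is $\zeta\in\fp$ such that
$$\kappa x=[x,\zeta]\quad\mbox{for }x\in W,\qquad [[W,W],\zeta]=0.$$

We choose $\zeta$ orthogonal to the centralizer of $W$. Then $\zeta$ is determined by $\alpha$, by Lemma \ref{le:mean}. It depends smoothly on $p$, since the centralizer has constant dimension by Lemma \ref{le:frame}. It is orthogonal to the flexible factors, which centralize $W$. It is also orthogonal to $W$, in which $[W,W]$ has no nonzero fixed vector. So $\zeta$ is a normal vector field, defined on all of $M$, and (\ref{eq:alpha}) holds. Part $(iii)$ of the theorem follows from part $(ii)$ of Proposition \ref{prop:one}.

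The subspace $\fs$ of the theorem is $\fs_1+\dots+\fs_r$. It is locally constant, and hence constant. The value at $f(p)$ of a Killing field is its component in $\fp_{f(p)}$. Therefore the fields in $\fs_i$ are tangent to $M$ and span $D_i$.

To see that $\fs$ is a subalgebra, we show that $[\fs_i,\fs_j]=0$ for $i\neq j$. The algebra $[W_i,W_i]$ commutes with $W_j$ and with $\zeta$, and hence with $\fs_j$. So it remains to consider
$$Z=[x+\kappa x,y+\kappa y]=[\kappa x,\kappa y],\qquad x\in W_i,\ y\in W_j.$$
A Killing field of $M$ that is tangent to a parallel distribution is parallel in the directions orthogonal to it. Hence the fields induced on $M$ by $\fs_i$ and $\fs_j$ commute, and $Z$ vanishes along $f$ near $p$. Thus $Z$ acts trivially on $T_pM$, and so it commutes with $[W,W]$. It follows that, for $k\in[W_i,W_i]$,
$$[\kappa[k,x],\kappa y]=[k,Z]=0.$$
The vectors $[k,x]$ span $W_i$, so $[\kappa W_i,\kappa W_j]=0$. This proves $(i)$ and $(ii)$.\qed

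\subsection{Proof of Theorem \ref{thm:class}}

Let $\zeta$ be admissible. For $x,y\in W$, the first condition in (\ref{eq:adm}) gives
\begin{equation}\label{eq:bracket}
[x+[x,\zeta],y+[y,\zeta]]=[x,y]+[[x,\zeta],[y,\zeta]].
\end{equation}
So $\fs_\zeta$ is indeed a subalgebra. The orbit $M_\zeta$ has tangent space $W$ at $o$, and by homogeneity it is curvature invariant.

The first condition in (\ref{eq:adm}) also implies that $\zeta$ is orthogonal to $W$. Hence $[[x,\zeta],y]=\bar R(\zeta,x)y$ is orthogonal to $W$, and it is the second fundamental form of the orbit at $o$. By Lemma \ref{le:mean}, its trace determines $\zeta$. This proves $(i)$.

Let $f$ be as in $(ii)$. By Lemma \ref{le:parallel} we have $D=TM$. Let $\zeta$ be the value at $p$ of the normal field constructed in the proof of Theorem \ref{thm:main}. It is orthogonal to the centralizer of $W$ and satisfies the first condition in (\ref{eq:adm}). It satisfies the second condition by (\ref{eq:bracket}), because $\fs$ is a subalgebra. By part $(ii)$ of Theorem \ref{thm:main}, $f$ is a local isometry into $M_\zeta$. It is therefore a covering if $M$ is complete. Uniqueness follows from $(i)$.

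Finally, assume that $1+c_i>0$ for all $i$. For $0\leq t\leq1$, define $\varphi_t\colon\fs_0\to\fg$ to be the identity on $[W,W]$, and set
$$\varphi_t(x)=\frac{x+t[x,\zeta]}{\sqrt{1+t^2c_i}}\quad\mbox{for }x\in W_i.$$
We have seen that $[[x,\zeta],[y,\zeta]]$ equals $c_i[x,y]$ for $x,y\in W_i$, and vanishes when $x$ and $y$ lie in different factors. So each $\varphi_t$ is a homomorphism. By local rigidity, $\varphi_1$ is conjugate to the inclusion $\varphi_0$. Hence $S_\zeta=hS_0h^{-1}$ for some $h\in G$. The totally geodesic submanifold $hM_0$ is then an orbit of $S_\zeta$, and any two orbits are equidistant. When $N$ has compact type, $c_i\geq0$ by (\ref{eq:sec}). This proves $(iii)$.\qed

\subsection{Proof of Corollary \ref{cor:tg}}

By Theorem \ref{thm:class}, the image of $f$ is open in some $M_\zeta$, with $o=f(p)$ and $W=T_pM$. In case $(i)$ we have $\zeta=0$ by Lemma \ref{le:mean}. In case $(ii)$ all the $c_i$ vanish. Then $[W,\zeta]=0$ by (\ref{eq:sec}) and Lemma \ref{le:factor}, and again $\zeta=0$. In case $(iii)$ we have $\zeta=0$ by (\ref{eq:adm}).

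Suppose now that $W^\perp$ is curvature invariant. The linear map that equals $-1$ on $W$ and $1$ on $W^\perp$ then preserves $\bar R$. It is therefore the differential of an isometry $\sigma$ of $N$ that fixes $o$. The induced automorphism of $\fg$ fixes $\zeta$ and $[W,W]$, and it changes the sign of $x+[x,\zeta]$. So $\sigma$ normalizes $S_\zeta$ and preserves $M_\zeta$. By homogeneity, $M_\zeta$ is invariant under the reflection in each of its normal spaces.\qed

\subsection{Proof of Corollary \ref{cor:kaehler}}

The complex structure of $N$ commutes with the operators $\bar R(X,Y)$. Hence it preserves each rigid factor $D_i=\bar R(D_i,D_i)TM$. The leaves of $D$ are thus complex submanifolds of $N$, and so they are minimal. They are totally geodesic in $M$, so (\ref{eq:alpha}) and Lemma \ref{le:mean} give $\zeta=0$.

Therefore $\fs=[D_p,D_p]\oplus D_p$ for every $p$. Fix $p$, and let $S$ and $Z$ be the connected subgroups of $G$ that correspond to $\fs$ and to its centralizer. The orbits $\Sigma=S\cdot o$ and $N'=Z\cdot o$ through $o=f(p)$ are totally geodesic. Their tangent spaces at $o$ are orthogonal and commute. So $j(s\cdot o,z\cdot o)=sz\cdot o$ defines, locally, a totally geodesic isometric immersion of $\Sigma\times N'$.

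At every point, $D^\perp$ lies in the centralizer of $\fs$, by Lemma \ref{le:factor}. Hence $f$ maps the leaf $M'$ of $D^\perp$ through $p$ into $N'$. By Theorem \ref{thm:main}, near $p$ the immersion is obtained by moving $f'=f|_{M'}$ by $S$. This is the required splitting.\qed

\section{Examples}

Suppose that $\zeta\in\fp$ commutes with $[W,W]$ and that $\ad_\zeta^2W\subset W$. The computation that gave (\ref{eq:leib}) then shows that (\ref{eq:adm}) holds. So the component of $\zeta$ orthogonal to the centralizer of $W$ is admissible. The symmetric submanifolds of \cite{bent} are obtained from vectors of this kind. The following orbits are too, but they are not even parallel.

\begin{example}\label{ex:nonpar}{\em Let $\fh=\fl\oplus W_1$ be the transvection algebra of any rigid factor of compact type. Let $V=\fh\otimes\C$, and take $N=SU(V)$ with a bi-invariant metric. Identify both $\fk$ and $\fp$ with $\mathfrak{su}(V)$, so that all brackets become commutators. Then $W=\ad(W_1)$ is a Lie triple system isomorphic to $W_1$.

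Let $s$ be the involution of $V$ that equals $-1$ on $\fl$ and $1$ on $W_1$, and let $\zeta$ be the trace-free part of $is/2$. The involution $s$ anticommutes with $W$ and commutes with $[W,W]$. Hence
$$[x,\zeta]=ixs\quad\mbox{and}\quad\ad_\zeta^2x=-x\quad\mbox{for }x\in W.$$
We thus obtain a curvature-invariant orbit tangent to $W$.

The curve $\exp(t(x+ixs))\cdot o$ is a geodesic of this orbit. Differentiating along it gives
$$(\nabla_x\alpha)(x,x)=[ixs,[ixs,x]]^\perp=4(x^3)^\perp.$$
Take $x=\ad H$, with $H$ a regular element of a maximal abelian subspace $\fa\subset W_1$. If $x^3=\ad H'$ for some $H'\in W_1$, then $H'$ commutes with $\fa$, and so $H'\in\fa$. The function $\beta\mapsto\beta(H)^3$ on the restricted roots would then be the restriction of a linear function. This is impossible, because the root system of a rigid factor contains roots $\beta$, $\gamma$ and $\beta+\gamma$, possibly with $\beta=\gamma$. Hence $\nabla\alpha\neq0$.}
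\end{example}

At the other extreme are products of real space forms, in which every Lie triple system has only flexible factors. There the curvature-invariant immersions depend on arbitrary functions. They are built from the weighted sums studied in \cite{mt}.

\begin{proposition}\label{prop:products} Let $N=\Q_{k_1}^{n_1}\times\dots\times\Q_{k_r}^{n_r}\times\R^n$, where $\Q_k^m$ denotes the space form of dimension $m$ and curvature $k$, and $k_j\neq0$ for all $j$. An isometric immersion $f\colon M\to N$ is curvature invariant if and only if it is locally a product $f_0\times f_1\times\dots\times f_s$, with respect to some grouping of the factors of $N$, such that:
\begin{itemize}
\item[$(i)$] for $i\geq1$, the components of $f_i$ are homothetic immersions into nonflat factors $\Q_{k_j}^{n_j}$, with ratios $\lambda_j$ for which $k_j\lambda_j^2$ depends only on $i$;
\item[$(ii)$] each component of $f_0$ in a nonflat factor has rank at most one.
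\end{itemize}
\end{proposition}
\proof Assume that $f$ is curvature invariant, and let $D_i$ be a nonflat irreducible factor of $TM$. The projection $\pi_j$ onto $T\Q_{k_j}^{n_j}$ restricts to a homomorphism of triple systems on $D_i$. By irreducibility, this restriction is either zero or a homothety, of ratio $\lambda_j$ say. In the second case $\bar R$ has constant sectional curvature $k_j\lambda_j^2$ on $D_i$, and this number is constant along $M$ by Lemma \ref{le:parallel}.

Commuting vectors in a nonflat space form are proportional. So if $\pi_jD_i\neq0$, then $\pi_j$ vanishes on all the other factors of $TM$. For the same reason, $\pi_j$ has rank at most one on the Euclidean factor of $TM$. The local de Rham theorem now gives the splitting.

Conversely, $\bar R$ vanishes on the tangent spaces of $f_0$. On those of $f_i$ with $i\geq 1$, it is given by $\bar R(X,Y)Z=k_j\lambda_j^2(\<Y,Z\>X-\<X,Z\>Y)$. So the product is curvature invariant.\qed

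\begin{thebibliography}{99}

\bibitem{br} E. Backes and H. Reckziegel, On symmetric submanifolds of spaces of constant curvature, \emph{Math. Ann.} {\bf 263} (1983), 419--433.

\bibitem{bco} J. Berndt, S. Console and C. Olmos, \emph{Submanifolds and Holonomy}, Chapman \& Hall/CRC, 2003.

\bibitem{bent} J. Berndt, J.-H. Eschenburg, H. Naitoh and K. Tsukada, Symmetric submanifolds associated with irreducible symmetric $R$-spaces, \emph{Math. Ann.} {\bf 332} (2005), 721--737.

\bibitem{em} P. Eyssidieux and N. Mok, On the validity or failure of gap rigidity for certain pairs of bounded symmetric domains, \emph{Asian J. Math.} {\bf 8} (2004), 773--794.

\bibitem{fe} D. Ferus, Symmetric submanifolds of Euclidean space, \emph{Math. Ann.} {\bf 247} (1980), 81--93.

\bibitem{fp} D. Ferus and F. Pedit, Curved flats in symmetric spaces, \emph{Manuscripta Math.} {\bf 91} (1996), 445--454.

\bibitem{hl} R. Harvey and H. B. Lawson, Calibrated geometries, \emph{Acta Math.} {\bf 148} (1982), 47--157.

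\bibitem{he1} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{he2} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{je1} T. Jentsch, Extrinsic homogeneity of parallel submanifolds, arXiv:0904.2636.

\bibitem{je2} T. Jentsch, Parallel submanifolds of the real 2-Grassmannian, arXiv:1107.5761.

\bibitem{mt} B. Mendon\c{c}a and R. Tojeiro, Submanifolds of products of space forms, \emph{Indiana Univ. Math. J.} {\bf 62} (2013), 1283--1314.

\bibitem{mok} N. Mok, Characterization of certain holomorphic geodesic cycles on quotients of bounded symmetric domains in terms of tangent subspaces, \emph{Compositio Math.} {\bf 132} (2002), 289--309.

\bibitem{na} H. Naitoh, Grassmann geometries on compact symmetric spaces of general type, \emph{J. Math. Soc. Japan} {\bf 50} (1998), 557--592; of exceptional type, \emph{Japan. J. Math.} {\bf 26} (2000), 157--188; of classical type, \emph{ibid.}, 219--319.

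\bibitem{nr} A. Nijenhuis and R. W. Richardson, Deformations of homomorphisms of Lie groups and Lie algebras, \emph{Bull. Amer. Math. Soc.} {\bf 73} (1967), 175--179.

\bibitem{ra} M. S. Raghunathan, On the first cohomology of discrete subgroups of semi-simple Lie groups, \emph{Amer. J. Math.} {\bf 87} (1965), 103--139.

\bibitem{ta} M. Takeuchi, Parallel submanifolds of space forms, in \emph{Manifolds and Lie Groups}, Birkh\"auser, 1981, 429--447.

\bibitem{ts} K. Tsukada, Parallel Kaehler submanifolds of Hermitian symmetric spaces, \emph{Math. Z.} {\bf 190} (1985), 129--150.

\end{thebibliography}

\end{document}
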